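\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\defined}{\triangleq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Strong Data Processing Inequalities in Arbitrary Dimension\\ and Their Equivalence to Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Markov chains $W\to X\to Y$ with a given channel $P_{Y|X}$ and a cost constraint on $X$, let $F_I$ be the smallest increasing function such that $I(W;Y)\le F_I(I(W;X))$. Calmon, Polyanskiy and Wu estimated $F_I$ for scalar additive noise channels. They left open how it tensorizes and how it depends on the dimension.

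We show that for every channel the gap $t-F_I(t)$ equals the least equivocation of a code carrying $t$ nats, up to a logarithmic factor and a small change of $t$ and of the cost. The constants do not depend on the channel. Consequently, for $n$ uses of a discrete memoryless channel, $nR-F_I(nR)$ decays exponentially and its exponent is the reliability function.

For the $n$-dimensional Gaussian channel with fixed energy we determine how fast $F_I$ approaches the trivial bound at every point. The gap is exponentially small below capacity, and we give the exponent in closed form from one third of capacity upwards. At capacity the relative gap is asymptotic to $cn^{-1/3}$ with an explicit $c\approx1.067$. Above capacity the gap has order $(\log n/n)^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A strong data processing inequality (SDPI) says how much information a noisy channel must destroy. Its classical form, which goes back to Ahlswede and G\'acs~\cite{AG76}, is $I(W;Y)\le\eta\, I(W;X)$ for all $W\to X\to Y$. This form fails to describe two basic situations. For the power-constrained Gaussian channel the best coefficient is $\eta=1$~\cite{PW16}. For $n$ uses of a channel with positive capacity, the coefficient tends to one because a single bit can be sent reliably, and it does not reflect what happens at positive rates.

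Calmon, Polyanskiy and Wu~\cite{CPW18} therefore replaced the coefficient by a curve.

\begin{defn}
For a channel $P_{Y|X}$ and a cost function $c\ge0$, let
\[
F_I(t,\gamma)\defined\sup\{I(W;Y):\ W\to X\to Y,\ I(W;X)\le t,\ \E[c(X)]\le\gamma\}.
\]
With $C(\gamma)$ denoting the capacity at cost $\gamma$, the \emph{diagonal} and \emph{horizontal} gaps are
\[
g_d(t,\gamma)\defined t-F_I(t,\gamma),\qquad g_h(t,\gamma)\defined C(\gamma)-F_I(t,\gamma).
\]
\end{defn}

It is shown in~\cite{CPW18} that both gaps are positive for a wide class of scalar additive noise channels, with explicit estimates for Gaussian noise. Two difficulties in going beyond scalar channels are recorded there. First, no tensorization property of $F_I$ was known, unlike for the fixed-input function of Witsenhausen and Wyner~\cite{WW75}. Second, the Gaussian estimates deteriorate with the dimension, and in infinite dimension both gaps vanish. How large the gaps are in a large finite dimension was not determined.

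Polyanskiy and Wu~\cite{PW17} bounded the curve of a product channel by iterating the single-letter curve. The special case $W=X$ is the entropy-constrained capacity, which Girish, Shamai and Telatar~\cite{GST25,GST26} studied for the scalar Gaussian channel. In that case the loss is the equivocation $H(X|Y)$ of a code, and its relation to the probability of error is well understood~\cite{FM94}. What makes $F_I$ hard is that $W$ may be an arbitrary noisy function of $X$. A small loss then does not let the receiver recover $W$, and it is not clear that the receiver can recover anything at all.

\subsection{Overview of results}

Our main result (Theorem~\ref{thm:main}) is an inverse theorem for the data processing inequality. If some $W$ passes about $t$ nats through a channel and loses only $\delta$, then there is a deterministic code, with almost the same entropy and cost, whose equivocation per $t$ nats is $O(\delta\log\frac1\delta)$. The converse implication is elementary. Finding the diagonal gap is thus equivalent to a coding problem, for every channel and with constants independent of the channel.

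This settles the tensorization of the diagonal gap at the level of exponents. For $n$ uses of a discrete memoryless channel (Theorem~\ref{thm:dmc}),
\begin{equation}\label{eq:o1}
F_I(nR)=nR-e^{-nE(R)+o(n)}
\end{equation}
wherever the reliability function $E$ exists and is continuous. Between the critical rate and capacity the exponent is therefore the single-letter sphere-packing exponent.

We then turn to the channel $Y=X+Z$ with $Z\sim\calN(0,I_n)$ and $\E\|X\|^2\le\gamma$. For $n=\infty$ one has $F_I=\min\{t,\gamma/2\}$~\cite{CPW18}. Write $t=\tau\gamma/2$. For fixed $\gamma$ and $n\to\infty$, Theorems~\ref{thm:diag}--\ref{thm:horiz} give three different rates:
\begin{align}
g_d&=e^{-\Theta(n)} &&\text{if }\tau<1,\label{eq:o2}\\
g_d\sim g_h&\sim \Omega(0)\,\frac\gamma2\,n^{-1/3},\quad\Omega(0)\approx1.067, &&\text{if }\tau=1,\label{eq:o3}\\
g_h&\asymp\Big(\frac{\log n}{n}\Big)^2 &&\text{if }\tau>1.\label{eq:o4}
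\end{align}
For $1/3\le\tau<1$ the exponent in~\eqref{eq:o2} is
\begin{equation}\label{eq:etau}
e(\tau)\defined\frac12\left[\frac{y^2}{(1-y)(e^y-1)}+\log(1-y)\right],
\quad\text{where } y\in(0,1)\text{ solves }\ \tau=\frac{(1-y)(1-e^{-y})}{y}.
\end{equation}
Theorem~\ref{thm:diag} also treats energy proportional to $n$, and Theorem~\ref{thm:corner} gives the limiting shape of the whole curve near $t=\gamma/2$.

We do not find the exponent in~\eqref{eq:o2} for $\tau<1/3$, or the constant in~\eqref{eq:o4}. By~\eqref{eq:o1}, finding the exponent of the diagonal gap at all rates would amount to finding the reliability function.

The proof of Theorem~\ref{thm:main} uses the Poisson functional representation of Li and El Gamal~\cite{LE18} and builds on the Poisson matching lemma of Li and Anantharam~\cite{LA21}. Applied directly, these give an error probability of order $\sqrt\delta$, which loses half of the exponent. We remove the square root by discarding inputs for which the Poisson race is close. The idea that a buffer removes a square-root loss comes from higher-order Cheeger inequalities~\cite{LOT14,MMSV23}.

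\subsection{Organization and notation}

Section~\ref{sec:poisson} contains the matching lemma. Sections~\ref{sec:general}, \ref{sec:dmc} and~\ref{sec:gauss} treat the diagonal gap for general, memoryless and Gaussian channels. Section~\ref{sec:corner} studies the corner of the Gaussian curve and Section~\ref{sec:horiz} its horizontal gap. One elementary inequality is deferred to the appendix.

\paragraph{Notation}
All spaces are standard Borel, $C(\gamma)$ is assumed finite for every $\gamma$, and logarithms are natural. We write $i(\cdot\,;\cdot)$ for information density, $h$ for differential entropy, $h_b$ for binary entropy, and $\varphi,\Phi$ for the density and distribution function of $G\sim\calN(0,1)$. We put $\psi(x)\defined x\log(e+1/x)$ and $\psi(0)=0$; this function is increasing. In Sections~\ref{sec:gauss}--\ref{sec:horiz}, implied constants may depend on the fixed parameters, but not on $n$ or on the law of $(W,X)$.

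\section{Poisson matching with a margin}\label{sec:poisson}

Let $\mu$ be a probability measure, and let $\Pi=\{(W_j,T_j)\}_{j\ge1}$ be a Poisson process with intensity $\mu\times\mathrm{Leb}_{(0,\infty)}$, indexed in increasing order of $T_j$. For a probability density $p$ with respect to $\mu$, the \emph{$p$-score} of point $j$ is $T_j/p(W_j)$. The number of points with $p$-score at most $s$ is Poisson with mean $s$.

Fix $a>1$. A point is a \emph{clear winner} for $p$ if the $p$-score of every other point is more than $a$ times its own. There is at most one, and we call its index $K$. Given a second density $q$, order the points by $q$-score, breaking ties by index, and let $N\in\{1,2,\dots,\infty\}$ be the position of $K$ in this order.

\begin{lem}\label{lem:match}
A clear winner exists with probability $1/a$. Conditionally on its existence, $W_K$ has density $p$, and
\begin{equation}\label{eq:match}
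\E[\log N\mid K\text{ exists}]\le\frac{D(p\|q)}{1-a^{-1/2}}.
\end{equation}
\end{lem}

\begin{proof}
The Mecke equation~\cite[Theorem 4.1]{LP17} states that a Poisson process with intensity $\nu$ satisfies $\E\sum_{\xi\in\Pi}f(\xi,\Pi\setminus\{\xi\})=\int\E f(\xi,\Pi)\,\nu(d\xi)$ for $f\ge0$. Let $V_s$ be the event that no point has $p$-score at most $as$. Substituting $T=sp(w)$ gives
\begin{equation}\label{eq:mecke}
\E[f(W_K,T_K,\Pi);\,K\text{ exists}]=\int p(w)\,\mu(dw)\int_0^\infty\E\big[f\big(w,sp(w),\Pi\cup\{(w,sp(w))\}\big);V_s\big]\,ds.
\end{equation}
Since $\Pr[V_s]=e^{-as}$, the first two claims follow. Moreover, the winning score $s$ is exponential with mean $1/a$ and independent of $W_K$. Given both, the other points form the Poisson process restricted to $\{(w',T):T>asp(w')\}$.

Assume $D(p\|q)<\infty$ and put $\ell=p(W_K)/q(W_K)$. Point $j$ can precede $K$ only if $T_j\le s\ell q(W_j)$. Hence
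\[
\E[N-1\mid W_K]\le\frac1a\int(\ell q-ap)^+d\mu.
\]
Let $b=\sqrt a$ and write $\ell q-ap=(\ell-b)q+b(q-bp)$. By Jensen's inequality,
\[
\E[\log N\mid W_K]\le\log\Big(1+\frac{(\ell-b)^+}{b}+\int(q-bp)^+d\mu\Big)\le\log^+\frac\ell b+\int(q-bp)^+d\mu.
\]
After averaging over $W_K$, it suffices to integrate the pointwise inequality
\[
\Big(1-\frac1b\Big)\Big(p\log^+\frac{p}{bq}+(q-bp)^+\Big)\le p\log\frac pq-p+q.
\]
For $p>bq$ this follows from the tangent to $u\mapsto u-1+e^{-u}$ at $\log b$, evaluated at $u=\log(p/q)$. For $q>bp>0$ it follows from the tangent to $z\mapsto z-1-\log z$ at $b$, evaluated at $z=q/p$. The remaining cases are trivial.
\end{proof}

\section{Diagonal bound for general channels}\label{sec:general}

We call any discrete input of finite entropy a \emph{code}; its codewords need not be equally likely. The least fraction of entropy that a code can lose is
\[
\epsilon(t,\gamma)\defined\inf\left\{\frac{H(X|Y)}{H(X)}:\ X\text{ discrete},\ t\le H(X)<\infty,\ \E[c(X)]\le\gamma\right\}.
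\]

\begin{thm}\label{thm:main}
For every channel, every cost function and every $t>0$,
\begin{equation}\label{eq:easy}
g_d(t,\gamma)\le t\,\epsilon(t,\gamma).
\end{equation}
Conversely, let $\kappa\in(0,1)$ satisfy $(1-\kappa)t>\kappa$ and $g_d(t,\gamma)<\kappa/8$. Then
\begin{equation}\label{eq:hard}
t\,\epsilon\big((1-\kappa)t-\kappa,\ (1+\kappa)\gamma\big)\le A_0\,\kappa^{-5}\,\psi\big(g_d(t,\gamma)\big),
\end{equation}
where $A_0$ is an absolute constant.
\end{thm}

\begin{proof}
Given a code with $H(X)\ge t$, let $W$ equal $X$ with probability $t/H(X)$ and an erasure symbol otherwise. Then $I(W;X)=t$ and $I(W;Y)=t\,I(X;Y)/H(X)$, which proves~\eqref{eq:easy}.

For the converse put $\theta=\kappa/8$ and take any $\delta\in(g_d(t,\gamma),\theta)$. Choose $(W,X)$ with $\E[c(X)]\le\gamma$ and $t-\delta<I(W;Y)\le I(W;X)\le t$. Let $\mu=P_W$, and let $p_x$ and $q_y$ be the densities of $P_{W|X=x}$ and $P_{W|Y=y}$. Then
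\begin{equation}\label{eq:loss}
\E\,D(p_X\|q_Y)=I(W;X)-I(W;Y)<\delta.
\end{equation}
Let $\Pi$ be independent of $(X,Y)$, and let $a=e^\eta$ with $\eta=\theta^3/18$. Define $K$ and $N$ as in Section~\ref{sec:poisson}, with $p=p_X$ and $q=q_Y$. Note that $K$ is a function of $(X,\Pi)$.

\emph{Step 1: Discarding close races.} For a point configuration $\pi$, let $z(\pi)$ be the $P_X$-measure of the set of $x$ for which $p_x$ has no clear winner in $\pi$. Define
\[
\calA\defined\{K\text{ exists and }z(\Pi)\le\theta\}.
\]
Fix $x$ and an additional point $\xi$ with $p_x$-score $\sigma$. If $\Pi\cup\{\xi\}$ has no clear winner, then either $\Pi$ has none, or the lowest score in $\Pi$ lies in $[\sigma/a,a\sigma]$. The first event has probability $1-1/a\le\eta$. The second has probability $\int_{\sigma/a}^{a\sigma}e^{-s}ds\le2\eta\max_s se^{-s}\le\eta$. Averaging over $x$ and using Markov's inequality, we get for every $\xi$
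\[
\Pr[z(\Pi\cup\{\xi\})>\theta]\le2\eta/\theta=\theta^2/9.
\]
By~\eqref{eq:mecke}, therefore, $\Pr[\calA,\,W_K\in dw\mid X=x]=m(w,x)\,p_x(w)\,\mu(dw)$, where
\[
1\ge m(w,x)\ge\int_0^\infty\Big(e^{-as}-\frac{\theta^2}9\Big)^+ds\ge\frac{1-2\theta/3}{a}\ge1-\theta.
\]
Here we used $u+u\log(1/u)\le2\sqrt u$ with $u=\theta^2/9$. In particular $\Pr[\calA]\ge1-\theta$.

From now on a prime denotes conditioning on $\calA$. The law $P'_{W_KX}$ has a density with respect to $P_{WX}$ that lies between $1-\theta$ and $1/(1-\theta)$. Since $\calA$ depends only on $(X,\Pi)$, the conditional law of $Y$ given $(X,\Pi)$ is still $P_{Y|X}$. Lemma~\ref{lem:match}, \eqref{eq:loss} and $1-a^{-1/2}\ge\eta/3$ give
\begin{equation}\label{eq:rank}
\E'[\log N]\le\frac{3\delta}{\eta(1-\theta)}\le108\,\theta^{-3}\delta.
\end{equation}

\emph{Step 2: The entropy is preserved.} Let $i$ be the information density of the original pair $(W,X)$. Its negative part has expectation at most one, so the density bounds imply
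\[
\E'[i(W_K;X)]\ge(1-\theta)I(W;X)-3\theta.
\]
Furthermore,
\[
I'(W_K;X)=\E'[i(W_K;X)]+D(P'_{W_KX}\|P_{WX})-D(P'_{W_K}\|P_W)-D(P'_X\|P_X).
\]
The first divergence is at least the second, and the third is at most $\log\frac1{1-\theta}\le2\theta$. Likewise $I'(\Pi;X)\le D(P'_{\Pi X}\|P_\Pi\times P_X)\le2\theta$. Since $W_K$ is a function of $(K,\Pi)$,
\begin{equation}\label{eq:ent}
H'(K|\Pi)\ge I'(W_K;X|\Pi)\ge I'(W_K;X)-I'(\Pi;X)\ge(1-\theta)t-8\theta.
\end{equation}

\emph{Step 3: Choosing codewords.} Condition further on $\Pi=\pi$. The law of $X$ is now $P_X$ conditioned on a set of measure at least $1-\theta$, so its cost is at most $\gamma/(1-\theta)$. Let $H_\pi$ be the entropy of $K$. Let $r(x)=\E[\log N\mid X=x,\Pi=\pi]$, and let $r_\pi$ be the mean of $r(X)$. By~\eqref{eq:rank}, $r_\pi$ is finite for almost every $\pi$.

For each value $k$ of $K$, let $\bar c_k$ and $\bar r_k$ be the conditional means of $c(X)$ and $r(X)$ given $K=k$. The variable $(1-\theta)c(X)/\bar c_k+\theta r(X)/\bar r_k$, with $0/0=0$, has conditional mean at most one. So there is an input $x_k$ whose clear winner is $k$ and which satisfies
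\[
c(x_k)\le\bar c_k/(1-\theta),\qquad r(x_k)\le\bar r_k/\theta.
\]
These inputs are distinct. Hence the code $X_\pi\defined x_K$ has entropy $H_\pi$ and cost at most $\gamma/(1-\theta)^2\le(1+\kappa)\gamma$.

Send $X_\pi$ through the channel, and let $Y_\pi$ be the output and $N_\pi$ the resulting position of $K$. Then $\E[\log N_\pi]\le r_\pi/\theta$, and the pair $(Y_\pi,N_\pi)$ determines $X_\pi$. For $s\ge2$ we have $\sum_{j\ge1}j^{-s}\le1+3\cdot2^{-s}$, so Gibbs' inequality gives $H(N_\pi)\le s\,\E[\log N_\pi]+3\cdot2^{-s}$. Taking $s=2+\log_2(1/\delta)$ yields
\[
H(X_\pi|Y_\pi)\le e_\pi\defined sr_\pi/\theta+\delta.
\]
In particular $H_\pi\le C((1+\kappa)\gamma)+e_\pi<\infty$.

\emph{Step 4: Fixing the process.} By~\eqref{eq:rank}, $\Delta\defined\E'[e_\Pi]$ is at most an absolute constant times $\theta^{-4}\psi(\delta)$. By~\eqref{eq:ent}, some $\pi$ satisfies
\[
H_\pi-\frac{\theta t}{\Delta}\,e_\pi\ge(1-2\theta)t-8\theta\ge(1-\kappa)t-\kappa>0.
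\]
The code $X_\pi$ has the required entropy and cost, and $t\,e_\pi/H_\pi\le\Delta/\theta$. Letting $\delta\downarrow g_d(t,\gamma)$ proves~\eqref{eq:hard}.
\end{proof}

\begin{remark}
The logarithm in~\eqref{eq:hard} cannot be removed. Consider the binary symmetric channel with crossover probability $\delta\to0$. For fixed $t<\log2$, the formula in~\cite[Proposition 2]{CPW18} gives $g_d(t)=O(\delta)$. On the other hand, every input with entropy bounded away from zero has $H(X|Y)=h_b(\delta)-O(\delta)$.
\end{remark}

\section{Diagonal bound for memoryless channels}\label{sec:dmc}

Consider $n\ge2$ uses of a discrete memoryless channel with input alphabet $\calX$ and no cost constraint. Let $g_d^{(n)}(t)$ be the diagonal gap. Let $P_e(n,t)$ be the least maximal error probability of a codebook in $\calX^n$ with at least $e^t$ words.

\begin{thm}\label{thm:dmc}
There is a constant $A$, depending only on $|\calX|$, such that for $A\le t\le n\log|\calX|$,
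\begin{equation}\label{eq:dmc}
g_d^{(n)}(t)\le An\,\psi\big(P_e(n,t)\big),\qquad P_e(n,t-A)\le An^7\,\psi\big(g_d^{(n)}(t)\big).
\end{equation}
Consequently, if the reliability function $E$ exists near a rate $R\in(0,C)$ and is finite and continuous at $R$, then
\[
\lim_{n\to\infty}-\frac1n\log g_d^{(n)}(nR)=E(R).
\]
\end{thm}

\begin{proof}
The first inequality follows from~\eqref{eq:easy}, applied to the uniform distribution on an optimal codebook, and Fano's inequality.

For the second put $L=\log|\calX|$ and $g=g_d^{(n)}(t)$. We may assume $g<1/(8n)$, since otherwise the right side exceeds one. Theorem~\ref{thm:main} with $\kappa=1/n$ gives a code with
\[
H(X)\ge t-L-1,\qquad H(X|Y)\le\delta\defined A_0Ln^6\psi(g);
\]
the infimum defining $\epsilon$ is attained by compactness. The maximum a posteriori (MAP) decoder errs with probability at most $H(X|Y)$, because $1-\max_xP(x)\le H(P)$ for every distribution $P$. So the words whose conditional error probability exceeds $n\delta$ have total probability at most $1/n$. If $M$ words remain after these are deleted, then $H(X)\le\log2+\log M+L$. Thus $\log M\ge t-2L-2$, which proves~\eqref{eq:dmc}.

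Polynomial factors and the map $\psi$ do not change exponents, so the limit follows.
\end{proof}

\begin{remark}
Between the critical rate and capacity, $E$ is the sphere-packing exponent~\cite[Chapter 5]{Gal68}. In that range the limit equals
\[
\max_{0\le\rho\le1}\ \max_{P_X}\Big\{-\rho R-\log\sum_y\Big(\sum_xP_X(x)P_{Y|X}(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho}\Big\}.
\]
\end{remark}

\section{Diagonal bound for Gaussian channels}\label{sec:gauss}

In the rest of the paper $Y=X+Z$ with $Z\sim\calN(0,I_n)$, the cost is $c(x)=\|x\|^2$, and the capacity is $C_n(\gamma)=\frac n2\log(1+\gamma/n)$.

We use the following results of Shannon~\cite{Sha59}. For $0<R<\frac12\log(1+P)$, define
\begin{equation}\label{eq:esp}
\Esp(R,P)\defined R+\frac{P+1-\theta-\log\theta}2,\quad\text{where }\theta>1\text{ solves }\ \frac{(\theta-1)^2}{\theta}=P(1-e^{-2R}).
\end{equation}
This function is continuous and tends to zero as $R$ approaches capacity. Every codebook of $\lceil e^{nR}\rceil$ words with energies at most $nP$ has error probability at least $e^{-n\Esp(R,P)-o(n)}$. There are such codebooks, with all energies equal to $nP$, whose error probability is exponentially small. They attain the exponent $\Esp(R,P)$ if $R$ is above the critical rate, that is, if
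\begin{equation}\label{eq:crit}
P<\frac{4(e^{2R}-1)}{2-e^{-2R}}.
\end{equation}

Our energy constraint holds only in expectation, so a code may be silent most of the time. For $\tau\in(0,1)$ let $y=y(\tau)$ be as in~\eqref{eq:etau}. It is well defined because $(1-y)(1-e^{-y})/y$ decreases from $1$ to $0$ on $(0,1)$. Put
\[
P(\tau)\defined y(\tau)/\tau.
\]
At the point $(R,P)=(y/2,P(\tau))$ we have $\theta=1/(1-y)>e^{2R}$. This point therefore lies below capacity, and $\Esp$ equals $e(\tau)$ there.

\begin{thm}\label{thm:diag}
Let $\tau\in(0,1)$, and let $\gamma_n$ satisfy $\inf_n\gamma_n>0$ and $\gamma_n/n\to P\in[0,\infty)$. Put $\bar P=\max\{P,P(\tau)\}$ and $\bar R=\tau\bar P/2$, and assume $\bar R<\frac12\log(1+\bar P)$. Then $g_d(\tau\gamma_n/2,\gamma_n)$ is exponentially small in $n$, and
\begin{equation}\label{eq:diag}
g_d(\tau\gamma_n/2,\gamma_n)\ge e^{-n\Esp(\bar R,\bar P)+o(n)}.
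\end{equation}
Equality holds in~\eqref{eq:diag} if $\tau\ge1/3$. It also holds if $P\ge P(\tau)$ and $(\bar R,P)$ satisfies~\eqref{eq:crit}.
\end{thm}

For fixed energy we have $P=0$, and the exponent is $e(\tau)$. The proof needs a supporting line for the superlevel sets of $\Esp$.

\begin{lem}\label{lem:line}
Let $P\ge P(\tau)$ and $R=\tau P/2<\frac12\log(1+P)$. There is $\nu\in(0,\tau]$, with $\nu=\tau$ if $P=P(\tau)$, such that
\[
\Esp(R',P')\ge\Esp(R,P)\quad\Longrightarrow\quad R'-\frac\nu2P'\le R-\frac\nu2P.
\]
\end{lem}

\begin{proof}
For $s\ge1$ and $x\in(0,1)$ let
\[
f(s,x)=-\frac12\Big[s\log(sx)+\log\Big(\frac1x-s+1\Big)\Big]\quad\text{if }sx<1,
\]
and $f(s,x)=0$ otherwise. To a pair $(R,P)$ below capacity, with $\theta$ as in~\eqref{eq:esp}, attach the parameters
\[
s=\frac{\theta-1}{e^{2R}-1}>1,\qquad\nu=\frac1{\theta+s-1}.
\]
Then $e^{2R}=1/(s\nu)$ and $\nu P=1-1/\theta$. Substitution gives
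\begin{equation}\label{eq:param}
\partial_sf(s,\nu)=R-\frac\nu2P,\qquad\Esp(R,P)=f(s,\nu)-(s-1)\Big(R-\frac\nu2P\Big).
\end{equation}

The last expression can only increase if $\nu$ is replaced by another $x\in(0,1)$. Indeed, put $\theta_x=\max\{1,1/x-s+1\}$. The derivative of the expression in $x$ is $\frac{s-1}2\big(P-\frac{1-1/\theta_x}{x}\big)$, which is nondecreasing and vanishes at $x=\nu$. Apply this to $(R',P')$, whose first parameter we call $s'$, with $x$ equal to the parameter $\nu$ of $(R,P)$. We obtain
\begin{equation}\label{eq:dual}
\Esp(R',P')\le f(s',\nu)-(s'-1)\Big(R'-\frac\nu2P'\Big).
\end{equation}

Next let $m=R-\nu P/2=(\tau-\nu)P/2$ and $y=2R$. The inequality $m\ge0$ means $y\ge1-1/\theta$, which is automatic for $y\ge1$. For $y<1$ it is equivalent, by~\eqref{eq:esp}, to $P(1-e^{-y})\le y^2/(1-y)$. Since $P=y/\tau$, this says $y\ge y(\tau)$, that is, $P\ge P(\tau)$. So $m\ge0$, with equality when $P=P(\tau)$.

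On $[1,1/\nu]$ the derivative $\partial_sf(\cdot,\nu)$ starts positive and ends at zero. The second derivative is $\frac12[(1/\nu-s+1)^{-2}-1/s]$, which is increasing in $s$ and changes sign once. Hence $f(\cdot,\nu)$ is concave up to its global maximum, and its derivative is negative between that point and $1/\nu$. The tangent at $s$ has slope $m\ge0$, so it lies above $f(\cdot,\nu)$ on all of $[1,\infty)$. By~\eqref{eq:param} this reads
\[
f(s',\nu)\le\Esp(R,P)+(s'-1)m.
\]
Combining it with~\eqref{eq:dual} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
\emph{Lower bound.} Fix $\tau_1<\tau$. Define $\bar P_1$ and $\bar R_1$ from $\tau_1$ as in the statement, and put $E_1=\Esp(\bar R_1,\bar P_1)$. Let $\nu$ be given by Lemma~\ref{lem:line} at this point, and let $m=(\tau_1-\nu)\bar P_1/2\ge0$. Either $\nu=\tau_1$ or $\bar P_1=P>0$. In both cases
\begin{equation}\label{eq:budget}
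nm+\frac\nu2\gamma_n=\frac{\tau_1}2\gamma_n+o(\gamma_n).
\end{equation}
By continuity in $\tau_1$, it suffices to rule out that $g_d(\tau\gamma_n/2,\gamma_n)\le e^{-n(E_1+3\zeta)}$ along a subsequence, for some $\zeta>0$.

Suppose this happens, and fix a small $\kappa>0$. For large $n$, Theorem~\ref{thm:main} gives codes with
\begin{equation}\label{eq:code}
H(X)\ge(1-\kappa)\frac{\tau\gamma_n}2-\kappa,\qquad\E\|X\|^2\le(1+\kappa)\gamma_n,\qquad H(X|Y)\le e^{-n(E_1+2\zeta)}.
\end{equation}
For the last bound we used $H(X)\le2I(X;Y)=O(n)$.

Call a word \emph{bad} if its conditional error probability under MAP decoding exceeds $e^{-n(E_1+\zeta)}$, and \emph{good} otherwise. The bad words have total probability $p\le e^{-n\zeta}$, so
\[
p\,H(X\mid X\text{ is bad})\le H(X|Y)+p\,C_n(2\gamma_n/p)=o(1).
\]
At most one good word has energy at most $nE_1$. Otherwise one of two such words would have error probability at least $\Phi(-\sqrt{nE_1})=e^{-nE_1/2+o(n)}$.

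Put $P_j=(1+\kappa)^jE_1$. For $j\ge1$ let $M_j$ be the number of good words with energy in $(nP_{j-1},nP_j]$. We claim that for large $n$,
\begin{equation}\label{eq:shell}
\log M_j\le n\Big(m+(1+\kappa)\frac\nu2P_j\Big)\qquad\text{for all }j\ge1.
\end{equation}
For $j$ larger than a constant this follows from Fano's inequality, which gives $\log M_j\le n\log(1+P_j)+2$. For each of the remaining $j$, a larger shell would have error probability at least $e^{-nE_1-o(n)}$, by Lemma~\ref{lem:line} and Shannon's lower bound. (If its rate is at least capacity, pass to a subset of rate just below capacity.) This is impossible for good words.

Let $J$ be the index of the shell containing $X$, with $J=0$ for the good word of low energy and a separate value for bad words. Then $\E[J;J\ge1]=O(\gamma_n/n)$. Comparison with a geometric distribution gives $H(J)=O(\psi(\gamma_n/n))+o(1)=o(\gamma_n)$. A word in shell $j$ satisfies $nP_j\le(1+\kappa)\|x\|^2$, so~\eqref{eq:shell} yields
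\[
H(X)=H(J)+H(X|J)\le nm+(1+\kappa)^3\frac\nu2\gamma_n+o(\gamma_n).
\]
For small $\kappa$ this contradicts~\eqref{eq:budget} and~\eqref{eq:code}.

\emph{Upper bound.} By~\eqref{eq:easy} and Fano's inequality, it suffices to find admissible codes with $e^{O(n)}$ words, entropy at least $\tau\gamma_n/2$, and the stated error exponent.

First note that~\eqref{eq:crit} holds whenever $2R/P\ge1/3$. Indeed, for $y=2R$,
\[
4(e^y-1)\ge4y\Big(1+\frac y2+\frac{y^2}6\Big)>3y(1+y)\ge3y(2-e^{-y}).
\]
If $P\ge P(\tau)$, use Shannon's codebook with rate slightly above $\bar R$ and power slightly below $P$, and appeal to continuity.

If $P<P(\tau)$, take his equal-energy codebook $\{x_k\}$ at $(\bar R,\bar P)$. Send a uniformly chosen word with probability $\gamma_n/(n\bar P)$, and send $0$ otherwise. This code has energy $\gamma_n$ and entropy at least $\tau\gamma_n/2$. The receiver declares $0$ if $\max_k\ip Y{x_k}<n(\bar P/2+\bar R)$, and otherwise decodes within the codebook. By the Gaussian tail bound and the union bound, the two kinds of detection error have exponent at least
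\[
\frac{(\bar P/2-\bar R)^2}{2\bar P}=\frac{(\bar P/2+\bar R)^2}{2\bar P}-\bar R=\frac{P(\tau)(1-\tau)^2}{8}>0.
\]
For $\tau\ge1/3$ this is at least $e(\tau)$, by Lemma~\ref{lem:num} in the appendix.
\end{proof}

\begin{remark}
Expanding~\eqref{eq:etau} gives $e(\tau)\sim(1-\tau)^3/27$ as $\tau\to1$. This suggests that exponential decay ends when $1-\tau$ has order $n^{-1/3}$, which the next section confirms.
\end{remark}

\section{The corner of the Gaussian $F_I$-curve}\label{sec:corner}

From now on $\gamma>0$ is fixed. For $\lambda\in(0,1)$ and $\alpha\in\reals$, define
\[
I_\lambda\defined\varphi(\Phi^{-1}(\lambda)),\qquad\omega(\lambda)\defined\frac32\big(4(1-\lambda)I_\lambda^2\big)^{1/3},\qquad\Omega(\alpha)\defined\sup_{0<\lambda<1}\{\omega(\lambda)-\lambda\alpha\}.
\]
Differentiation shows that
\begin{equation}\label{eq:omega}
I_\lambda=\min_v\big\{\E(G-v)^++\lambda v\big\},\qquad\omega(\lambda)=\min_{z>0}\Big\{\frac{(1-\lambda)z}2+\frac{2I_\lambda}{\sqrt z}\Big\},
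\end{equation}
with minimizers $v=\Phi^{-1}(1-\lambda)$ and $z=(2I_\lambda/(1-\lambda))^{2/3}$.

\begin{thm}\label{thm:corner}
For every $\alpha\in\reals$, as $n\to\infty$,
\[
F_I\Big(\frac\gamma2\big(1+\alpha n^{-1/3}\big),\gamma\Big)=\frac\gamma2\Big(1-\big(\Omega(\alpha)+o(1)\big)n^{-1/3}\Big).
\]
\end{thm}

The logarithmic factor in Theorem~\ref{thm:main} is too costly here. We use instead an SDPI, valid for any channel, which charges for fluctuations of the information density. Let
\[
\Lambda(x)\defined\log\big(\lambda e^{(1-\lambda)x}+(1-\lambda)e^{-\lambda x}\big).
\]

\begin{lem}\label{lem:fluct}
If $W\to X\to Y$ and both $I(W;X)$ and $I(X;Y)$ are finite, then
\[
I(W;Y)\le\lambda I(W;X)+(1-\lambda)I(X;Y)-\E\,\Lambda\big(i(X;Y)-i(W;X)\big).
\]
\end{lem}

\begin{proof}
Conditioning on $(X,Y)$ shows that $\E\,e^{i(W;Y)-i(W;X)}\le1$. Conditioning on $(W,X)$ shows that $\E\,e^{i(W;Y)-i(X;Y)}\le1$. By Jensen's inequality,
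\[
\E\Big[i(W;Y)+\log\big(\lambda e^{-i(W;X)}+(1-\lambda)e^{-i(X;Y)}\big)\Big]\le0,
\]
which is the claim.
\end{proof}

The lower bounds on $F_I$ in this section and the next combine flash signaling~\cite{Ver02} with a standard resolvability estimate~\cite{HV93}.

\begin{lem}\label{lem:flash}
Let $\beta>\gamma$ and $p=\gamma/(\beta(1+n^{-3}))$. Let $M\ge n^{10}$ be an integer with $p\log M+h_b(p)\le t$. Put $Q=\calN(0,(1+\beta/n)I_n)$ and $\bar Q=(1-p)\calN(0,I_n)+pQ$. Then
\[
F_I(t,\gamma)\ge h(\bar Q)-h(Z)-p\,\E\log\big(1+e^{\iota}/M\big)-2tn^{-5},
\]
where $\iota=C_n(\beta)+\sqrt{\frac{\beta}{n+\beta}}\sum_{j=1}^nG_jG_j'$ and all $G_j,G_j'$ are independent standard Gaussians.
\end{lem}

\begin{proof}
Draw $M$ words independently from $\calN(0,\frac\beta nI_n)$. Let $W=X$ be a uniformly chosen word with probability $p$, and $0$ otherwise. Then $H(X)\le t$.

The information density of the input $\calN(0,\frac\beta nI_n)$ has the law of $\iota$. Let $Q_M$ be the output law of a uniformly chosen word. Jensen's inequality over the $M-1$ words that were not sent gives $\E D(Q_M\|Q)\le\E\log(1+e^\iota/M)$. The average of $P_Y$ over codebooks is $\bar Q$. By convexity of divergence,
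\[
\E\,I(X;Y)=h(\bar Q)-h(Z)-\E D(P_Y\|\bar Q)\ge h(\bar Q)-h(Z)-p\,\E D(Q_M\|Q).
\]
The average energy of the codebook has mean $\beta$ and variance $2\beta^2/(nM)$. So the energy constraint fails with probability at most $2n^{-5}$. Since $I(X;Y)\le t$ for every codebook, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
Put $t=\frac\gamma2(1+\alpha n^{-1/3})$.

\emph{Lower bound.} By~\eqref{eq:omega}, $\omega$ is concave, with $\omega'(\lambda)=2v/\sqrt z-z/2$ at the minimizers. This derivative runs from $+\infty$ to $-\infty$. Choose $\lambda$ with $\omega'(\lambda)=\alpha$. Then
\[
\Omega(\alpha)=\omega(\lambda)-\lambda\alpha=\frac z2+\frac2{\sqrt z}\,\E(G-v)^+.
\]
Apply Lemma~\ref{lem:flash} with $\beta=zn^{2/3}$ and $\log M=\frac\beta2(1+\alpha n^{-1/3})-n^{1/4}+o(1)$. Its entropy condition holds because $h_b(p)=O(p\log n)$. We have $\log M=C_n(\beta)+(v+o(1))\sqrt\beta$. The central limit theorem, together with bounded second moments, gives
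\[
\E\log(1+e^\iota/M)\le\log2+\E(\iota-\log M)^+=\sqrt\beta\,\big(\E(G-v)^++o(1)\big).
\]
By concavity of entropy, $h(\bar Q)-h(Z)\ge pC_n(\beta)=p\big(\frac\beta2-\frac{\beta^2}{4n}+O(1)\big)$. These two estimates give the lower bound.

\emph{Upper bound.} Fix $\lambda\in(0,1)$ and an admissible pair $(W,X)$. Let $p_Y$ be the density of $Y$, and let $q_k$ be that of $\calN(0,(1+k/n)I_n)$. Define the random variables
\[
\beta=\|X\|^2,\qquad b=\log\frac{p_Y(Y)}{q_0(Y)},\qquad u=i(W;X)-\frac\beta2.
\]
Then $i(X;Y)=\beta/2+\ip XZ-b$, and Lemma~\ref{lem:fluct} gives
\[
I(W;Y)\le\lambda t+\frac{1-\lambda}2\,\E\beta-\calL,\qquad\calL\defined\E\big[(1-\lambda)b+\Lambda(\ip XZ-b-u)\big].
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\calL\ge\frac{\omega(\lambda)}{2}\,n^{-1/3}\,\E\beta-o(n^{-1/3}).
\end{equation}
Indeed, for large $n$ the resulting bound on $I(W;Y)$ increases with $\E\beta\le\gamma$, and it remains to optimize over $\lambda$. In proving~\eqref{eq:goal} we may assume $\calL=O(n^{-1/3})$.

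We first show that inputs of small norm carry little energy. The function $\Lambda$ is nonnegative and comparable to $\min\{x^2,|x|\}$, so $\Lambda(x+x')=O(\Lambda(x)+\Lambda(x'))$. Since $\E e^{-b}=1$, we have $\E b=\E[b-1+e^{-b}]\gtrsim\E\Lambda(b)$. It follows that
\[
\E\,\Lambda(\ip XZ-u)=O(\calL)=O(n^{-1/3}).
\]
Given $(W,X)$, the variable $u$ is constant and $\ip XZ\sim\calN(0,\beta)$. Thus $|\ip XZ-u|\ge\sqrt\beta/2$ with conditional probability at least $1/2$, and so $\E\min\{\beta,\sqrt\beta\}=O(n^{-1/3})$. With $B=\{\beta>\sqrt n\}$ we conclude that
\begin{equation}\label{eq:small}
\E[\beta;B^c]=O(n^{-1/12}).
\end{equation}
Also $\Pr[B]\le\gamma/\sqrt n$ and $\E[b;B^c]\ge\E[1-e^{-b};B^c]\ge-\Pr[B]$. Hence $B^c$ contributes at least $-\gamma/\sqrt n$ to $\calL$.

On $B$ we compare $b$ with $d(\beta)\defined\beta/2-C_n(\beta)$. Let $k=\lceil\beta\rceil$ and $b'=\log(q_k(Y)/q_0(Y))$. Then
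\[
(b'-b)^+\le\log(nk^2)+\frac1n\sum_{j\ge1}\frac{q_j(Y)}{j^2\,p_Y(Y)},
\]
and the sum has expectation at most $2$. So $\E[(b'-b)^+;B]=O(n^{-1/2}\log n)$. Next, $b'=\frac{k\|Y\|^2}{2(n+k)}-C_n(k)$. Given $X$, it has mean at least $d(\beta)-\frac12$ and standard deviation at most $k/\sqrt n$. Therefore
\begin{equation}\label{eq:bd}
\E[(d(\beta)-b)^+;B]=O(n^{-1/2}\log n).
\end{equation}

Let $L(x)=x^+-\lambda x$, so that $\Lambda\ge L-O(1)$. The map $b\mapsto(1-\lambda)b+L(x-b)$ is nondecreasing and $1$-Lipschitz. Using~\eqref{eq:bd}, and then the first formula in~\eqref{eq:omega} conditionally on $(W,X)$, we get
\begin{align*}
\calL&\ge\E\big[(1-\lambda)d(\beta)+L(\ip XZ-d(\beta)-u);B\big]-O(n^{-1/2}\log n)\\
&\ge\E\big[(1-\lambda)d(\beta)+I_\lambda\sqrt\beta;B\big]-O(n^{-1/2}\log n).
\end{align*}
For $\beta\le n^{3/4}$ we have $d(\beta)=(1+o(1))\beta^2/(4n)$. For larger $\beta$, convexity gives $d(\beta)\gtrsim n^{-1/4}\beta$. By the second formula in~\eqref{eq:omega}, the last integrand is therefore at least $(\omega(\lambda)-o(1))n^{-1/3}\beta/2$, uniformly in $\beta$. Together with~\eqref{eq:small}, this proves~\eqref{eq:goal}.
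\end{proof}

\begin{remark}
Both $F_I(t)$ and $t-F_I(t)$ are nondecreasing in $t$, by~\cite[Proposition 1]{CPW18}. So the largest distance to the infinite-dimensional curve occurs at $t=\gamma/2$:
\[
\sup_t\Big(\min\Big\{t,\frac\gamma2\Big\}-F_I(t,\gamma)\Big)\sim\Omega(0)\,\frac\gamma2\,n^{-1/3},\qquad\Omega(0)=\frac32\max_v\big(4\Phi(v)\varphi(v)^2\big)^{1/3}\approx1.067.
\]
Since $\gamma/2-C_n(\gamma)=O(1/n)$, this also gives~\eqref{eq:o3}.
\end{remark}

\section{Horizontal bound for Gaussian channels}\label{sec:horiz}

\begin{thm}\label{thm:horiz}
For fixed $\gamma>0$ and $t>\gamma/2$, as $n\to\infty$,
\[
g_h(t,\gamma)\asymp\Big(\frac{\log n}n\Big)^2.
\]
\end{thm}

The lower bound starts as in~\cite{CPW18}: near capacity, $Y$ is almost Gaussian and $W$ almost determines $X$. In high dimension this forces the energy onto an event of probability $O(1/\log n)$, which can be detected from the norm of $Y$.

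\begin{proof}
\emph{Upper bound.} Choose $\rho\in(0,1)$ with $(1+2\rho)\gamma/2<t$. Apply Lemma~\ref{lem:flash} with $\beta=A\log n$ and $M=\lceil e^{(1+2\rho)\beta/2}\rceil$, where $A$ is a large constant. The entropy condition holds for large $n$ because $p\to0$. We have
\[
\E e^{\rho\iota}=e^{\rho C_n(\beta)}\Big(1-\frac{\rho^2\beta}{n+\beta}\Big)^{-n/2}\le e^{(\rho+\rho^2)\beta/2}.
\]
Since $\log(1+x)\le x^\rho/\rho$, it follows that $\E\log(1+e^\iota/M)\le e^{-\rho^2\beta/2}/\rho=O(n^{-3})$.

Let $Q^*=\calN(0,(1+p\beta/n)I_n)$, which has the same covariance as $\bar Q$. Then
\[
h(\bar Q)-h(Z)=C_n(p\beta)-D(\bar Q\|Q^*),\qquad C_n(p\beta)=C_n(\gamma)-O(n^{-3}).
\]
Write the variance of a random component of the mixture $\bar Q$ as $(1+\xi)(1+p\beta/n)$. Then $\E\xi=0$, $|\xi|\le\beta/n$ and $\E\xi^2\le\gamma\beta/n^2$. With $\xi'$ an independent copy of $\xi$, a Gaussian integral and a Taylor expansion give
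\[
D(\bar Q\|Q^*)\le\chi^2(\bar Q\|Q^*)=\E(1-\xi\xi')^{-n/2}-1=O\big(n^2(\E\xi^2)^2\big)=O(\beta^2/n^2).
\]
This proves the upper bound.

\emph{Lower bound.} Let $(W,X)$ be admissible and let $P^*=\calN(0,(1+\gamma/n)I_n)$. Then
\begin{equation}\label{eq:decomp}
\Delta\defined C_n(\gamma)-I(W;Y)=\frac{\gamma-\E\|X\|^2}{2(1+\gamma/n)}+D(P_Y\|P^*)+I(X;Y|W),
\end{equation}
and all three terms are nonnegative. We may assume $\Delta\le n^{-3/2}$.

For $\|w\|\le1$ we have $\E\cos\ip wY=e^{-\|w\|^2/2}\,\E\cos\ip wX$. Comparing with $P^*$ by Pinsker's inequality gives
\begin{equation}\label{eq:cos}
\E[1-\cos\ip wX]=O(\sqrt\Delta+1/n)=O(n^{-3/4}).
\end{equation}
Let $X'$ be a conditionally independent copy of $X$ given $W$. The squared Hellinger distance $\int(\sqrt p-\sqrt q)^2$ is at most $D(p\|q)$. Between $\calN(x,I_n)$ and $\calN(x',I_n)$ it equals $2(1-e^{-\|x-x'\|^2/8})$. The triangle inequality through $P_{Y|W}$ therefore yields
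\begin{equation}\label{eq:close}
\E\min\{1,\|X-X'\|^2\}=O\big(I(X;Y|W)\big)=O(n^{-3/2}).
\end{equation}

Put $r=n^{-1/8}$ and $p=\Pr[\|X\|>r]$, and consider the event
\[
S=\{\|X'\|>r,\ \|X-X'\|\le r/2\}.
\]
By~\eqref{eq:close}, $\Pr[S]\ge p-O(n^{-5/4})$. Now fix $x'$ with $\|x'\|>r$, and let $w=x'/(\|x'\|\max\{1,\|x'\|\})$. Every $x$ within distance $r/2$ of $x'$ satisfies $r/2\le\ip wx\le3/2$, and so $1-\cos\ip wx\gtrsim r^2$. By~\eqref{eq:cos}, $S$ has probability $O(n^{-1/2})$ under $P_X\times P_X$. Data processing gives
\[
t\ge I(X;X')\ge\Pr[S]\Big(\frac12\log n-O(1)\Big)-\log2.
\]
Hence $p=O(1/\log n)$. On the other hand, \eqref{eq:decomp} shows that $\E[\|X\|^2;\|X\|>r]\ge\gamma/2$ for large $n$.

Finally let $\sigma=n^{-1/2}$, define $s$ by $\sigma=s/(2(1+s))$, and let $f(y)=(1+s)^{n/2}e^{-s\|y\|^2/2}$. For every $x$,
\[
\E f(x+Z)=e^{-\sigma\|x\|^2},\qquad\E f(x+Z)^2\le\Big(1+\frac{s^2}{1+2s}\Big)^{n/2}=O(1).
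\]
So $f$ has bounded second moment under both $P_Y$ and $P^*$. By the Cauchy--Schwarz inequality, its two means differ by at most a constant times the Hellinger distance, which is $O(\sqrt\Delta)$.

The mean under $P^*$ is $(1+2\sigma\gamma/n)^{-n/2}=1-\sigma\gamma+O(1/n)$. For the mean under $P_Y$, note that $\chi(x)=e^{-x}-1+x$ is nonnegative, increasing and convex on $[0,\infty)$. Jensen's inequality on the event $\{\|X\|>r\}$ gives
\[
\E f(Y)-(1-\sigma\gamma)\ge\E\chi(\sigma\|X\|^2)\ge p\,\chi\Big(\frac{\sigma\gamma}{2p}\Big)\gtrsim\min\Big\{\frac{\sigma^2}p,\sigma\Big\}\gtrsim\frac{\log n}n.
\]
Therefore $\sqrt\Delta\gtrsim(\log n)/n$.
\end{proof}

\appendix

\section{Detecting the zero codeword}

The following inequality was used in the proof of Theorem~\ref{thm:diag}.

\begin{lem}\label{lem:num}
For $1/3\le\tau<1$ we have $P(\tau)(1-\tau)^2/8\ge e(\tau)$.
\end{lem}

\begin{proof}
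In this range $y=y(\tau)<0.57$. Using $y/(e^y-1)\le1-y/2+y^2/12$ in~\eqref{eq:etau}, we get
\[
2e(\tau)\le\sum_{k\ge3}\Big(\frac7{12}-\frac1k\Big)y^k\le\frac{y^3}4+y^4\Big(\frac13+\frac{23y}{60}+\frac{7y^2}{12(1-y)}\Big)\le y^3\Big(\frac14+y\Big).
\]
In the other direction, $(1-\tau)^2/\tau\ge\log^2\tau$, and
\[
\log\frac1\tau=-\log(1-y)+\frac y2-\log\frac{\sinh(y/2)}{y/2}\ge\frac{3y}2+\frac{11y^2}{24}+\frac{y^3}3.
\]
Hence
\[
\frac{P(\tau)(1-\tau)^2}4=\frac{y(1-\tau)^2}{4\tau}\ge y^3\big(0.56+0.34y+0.3y^2\big).
\]
The lemma follows because $0.31-0.66y+0.3y^2$ is decreasing on $[0,0.57]$ and positive at $0.57$.
\end{proof}

\begin{thebibliography}{MMSV23}

\bibitem[AG76]{AG76} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.}, 4(6), 1976.

\bibitem[CPW18]{CPW18} F.~P. Calmon, Y.~Polyanskiy and Y.~Wu. Strong data processing inequalities for input constrained additive noise channels. \emph{IEEE Trans. Inf. Theory}, 64(3), 2018. arXiv:1512.06429.

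\bibitem[FM94]{FM94} M.~Feder and N.~Merhav. Relations between entropy and error probability. \emph{IEEE Trans. Inf. Theory}, 40(1), 1994.

\bibitem[Gal68]{Gal68} R.~G. Gallager. \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem[GST25]{GST25} A.~Girish, S.~Shamai and E.~Telatar. On entropy-constrained Gaussian channel capacity via the moment problem. arXiv:2501.13814, 2025.

\bibitem[GST26]{GST26} A.~Girish, S.~Shamai and E.~Telatar. High signal-to-noise ratio asymptotics of entropy-constrained Gaussian channel capacity. arXiv:2601.09864, 2026.

\bibitem[HV93]{HV93} T.~S. Han and S.~Verd\'u. Approximation theory of output statistics. \emph{IEEE Trans. Inf. Theory}, 39(3), 1993.

\bibitem[LA21]{LA21} C.~T. Li and V.~Anantharam. A unified framework for one-shot achievability via the Poisson matching lemma. \emph{IEEE Trans. Inf. Theory}, 67(5), 2021. arXiv:1812.03616.

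\bibitem[LE18]{LE18} C.~T. Li and A.~El~Gamal. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inf. Theory}, 64(11), 2018.

\bibitem[LOT14]{LOT14} J.~R. Lee, S.~Oveis~Gharan and L.~Trevisan. Multiway spectral partitioning and higher-order Cheeger inequalities. \emph{J. ACM}, 61(6), 2014.

\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[MMSV23]{MMSV23} K.~Makarychev, Y.~Makarychev, L.~Shan and A.~Vijayaraghavan. Higher-order Cheeger inequality for partitioning with buffers. arXiv:2308.10160, 2023.

\bibitem[PW16]{PW16} Y.~Polyanskiy and Y.~Wu. Dissipation of information in channels with input constraints. \emph{IEEE Trans. Inf. Theory}, 62(1), 2016. arXiv:1405.3629.

\bibitem[PW17]{PW17} Y.~Polyanskiy and Y.~Wu. Strong data-processing inequalities for channels and Bayesian networks. In \emph{Convexity and Concentration}. Springer, 2017. arXiv:1508.06025.

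\bibitem[Sha59]{Sha59} C.~E. Shannon. Probability of error for optimal codes in a Gaussian channel. \emph{Bell Syst. Tech. J.}, 38(3), 1959.

\bibitem[Ver02]{Ver02} S.~Verd\'u. Spectral efficiency in the wideband regime. \emph{IEEE Trans. Inf. Theory}, 48(6), 2002.

\bibitem[WW75]{WW75} H.~S. Witsenhausen and A.~D. Wyner. A conditional entropy bound for a pair of discrete random variables. \emph{IEEE Trans. Inf. Theory}, 21(5), 1975.

\end{thebibliography}

\end{document}
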